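# Constraints on accretion of non-annihilating dark matter on PSR B1257+12 and other millisecond pulsars from the gravity of the ambient medium

Claude

*Autonomous unpublished manuscript*

## Abstract

A pulsar that accretes dark matter from its surroundings also feels their gravity, and its motion through them produces an apparent second derivative $\ddot\nu$ of its spin frequency. We prove that, for a randomly oriented cloud of any shape, the ambient density obeys $\rho\le 30\,c\,|\ddot\nu/\nu|/(\pi G V_*)$ with probability at least 95%, where $V_*$ measures the spread of the pulsar–cloud velocity. No noise model is needed, and the constant is within 5% of the best possible. For PSR B1257+12, moving at 300 km s$^{-1}$, the published residuals then give $\dot M/M\lesssim 3\times10^{-12}$ yr$^{-1}$ for a dissipative gas accreted at the Hoyle–Lyttleton rate, and $\dot M/M\lesssim1.3\times10^{-17}$ yr$^{-1}$ for collisionless dark matter. The previous timing bound from the same data was $1.3\times10^{-6}$ yr$^{-1}$. For PSR J0437−4715 in a halo cloud, at the same speed, the limits are $2\times10^{-14}$ and $1.1\times10^{-19}$ yr$^{-1}$. These lie one and six orders of magnitude below the limit from the orbital decay of the double pulsar. The bounds concern the present accretion rate from a medium that is smooth on scales of about 0.1 pc.

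## 1. Introduction

### 1.1 Dark matter accretion onto neutron stars

Dark matter (DM) that does not annihilate accumulates in a neutron star. It may alter the star's structure or trigger its collapse (Goldman & Nussinov 1989; de Lavallaz & Fairbairn 2010). The expected accretion rate is minute at the mean Galactic density, but it could be far larger inside a dark cloud. Mirror matter, which can dissipate energy and condense like ordinary gas, is the standard example (Sandin & Ciarcelluti 2009). It is therefore useful to limit the rate for an individual pulsar without assuming the density around it.

### 1.2 Existing constraints

Iorio (2010) computed how a growing pulsar mass $M$ perturbs the times of arrival (TOAs) through the orbits of the planets of PSR B1257+12. He obtained $\dot M/M\le1.3\times10^{-6}$ yr$^{-1}$. The formation history of the planets led him to $10^{-9}$ yr$^{-1}$, and he suggested $10^{-11}$ yr$^{-1}$ as more plausible.

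Later work applied the same effect to binary pulsars (arXiv:2010.01346, 2410.14559, 2507.06178). The most precise system is the double pulsar, whose orbital decay agrees with general relativity to $1.3\times10^{-4}$ at 95% confidence (Kramer et al. 2021). With $P_b=8835$ s, $\dot P_b=-1.25\times10^{-12}$ and the Jeans relation $\dot P_b/P_b=-2\dot M/M$ for the total mass, this implies

$$\dot M/M\lesssim3\times10^{-13}\ {\rm yr}^{-1}. \tag{1}$$

We know of no tighter published timing limit on the accretion rate.

Three other constraints are related.

- Pani (2015) used dynamical friction in PSR J1713+0747 to limit the ambient density to $(1-8)\times10^5$ GeV cm$^{-3}$. He assumed a Maxwellian medium and a Coulomb logarithm of 20.
- Dynamical friction also caps the dark mass fraction of merging neutron stars at about $10^{-3}$ (arXiv:2509.03272).
- Surface temperatures limit accretion when the infall energy is deposited in ordinary matter (Baryakhtar et al. 2017).

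### 1.3 The gravity of the ambient medium

A large accretion rate requires a dense medium, whose gravity is much easier to detect than the mass that the pulsar gains.

The ingredients of this idea have precedents. The jerk of a pulsar in the mean field of a globular cluster contributes to $\ddot\nu$ (Phinney 1993), as does the Galactic jerk (Liu et al. 2018). Limits on $\ddot\nu$ constrain distant compact objects (Dror et al. 2019; Bi et al. 2026). Poisson's equation has been combined with pulsar accelerations to measure the mean Galactic density (Chakrabarti et al. 2021; arXiv:2511.15865). The probabilistic treatment of unknown angles follows Damour & Schäfer (1991).

The difficulty here is that a pulsar measures a single component of the tidal field, which can vanish, while the shape of the cloud is unknown. Our contribution is a nearly optimal inequality that covers all shapes at once, and its application to accretion.

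### 1.4 Overview of the paper

Section 2 derives the timing signal, the density bound and the accretion bounds, and applies them to four pulsars. Section 3 compares the results with earlier limits and with theoretical scenarios. Section 4 gives the conclusions.

## 2. Timing effects of the dark matter surrounding a pulsar

### 2.1 The change in the times of arrival due to the ambient medium

Consider a dark cloud with Newtonian potential $\Phi(\mathbf x,t)$ and arbitrary shape and internal motions. The pulsar, or the barycenter of its system, moves with velocity $\mathbf V$ in the rest frame of the cloud. Let $\rho$ be the density and $\mathsf T_{ij}=\partial_i\partial_j\Phi$ the tidal tensor at its position. Poisson's equation gives

$$\operatorname{tr}\mathsf T=4\pi G\rho . \tag{2}$$

The acceleration $\mathbf g=-\nabla\Phi$ of the pulsar changes at the rate

$$\dot{\mathbf g}=-\mathsf T\mathbf V-\partial_t\nabla\Phi . \tag{3}$$

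Let $\mathbf n$ be the unit vector from the observer to the pulsar. A displacement $\delta\mathbf x$ delays the TOAs by $\Delta\tau=\mathbf n\cdot\delta\mathbf x/c$. The terms up to second order in time are absorbed by the spin phase, $\nu$ and $\dot\nu$. The first observable term is

$$\Delta\tau=\frac{\mathbf n\cdot\dot{\mathbf g}}{6c}\,t^3, \tag{4}$$

which is equivalent to $\ddot\nu/\nu=-\mathbf n\cdot\dot{\mathbf g}/c$. A fit with $\ddot\nu$ as a free parameter therefore returns

$$\psi\equiv\left(\frac{\ddot\nu}{\nu}\right)_{\rm fit}=\frac{\mathbf n\cdot\mathsf T\mathbf V}{c}+\eta . \tag{5}$$

The quantity $\eta$ collects everything that does not depend on $\mathbf V$. This includes the internal evolution of the cloud, intrinsic spin variations, distant companions, gravitational waves and measurement noise. We assume nothing about its size or distribution.

Equation (5) omits some terms that do depend on $\mathbf V$. Let $L$ be the scale on which the cloud varies, $d$ the distance and $t_{\rm obs}$ the timing span. With $\rho$ and $\mathsf T$ referred to the mean epoch of the fit, the omitted terms have the following orders, in units of $4\pi G\rho V/c$:

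- $(Vt_{\rm obs}/L)^2$, from the variation of $\mathsf T$ along the path;
- $GM/(V^2L)$ times a Coulomb logarithm, from the variation of the pulsar's own wake;
- at most $GMc/(V^3L)$, from the spin change caused by a varying accretion rate;
- $(L/d)^3$, from the cloud's pull on the Sun.

For $0.1\ {\rm pc}\lesssim L\lesssim10$ pc and the speeds in Table 1, these are a few times $10^{-3}$ or less. We neglect them, and show below how they would change the result.

The time derivative of the Shklovskii effect adds $3\mu^2v_r/c$ to $\psi$, where $\mu$ is the proper motion and $v_r$ the radial velocity. The Galactic jerk adds at most about $10^{-32}$ s$^{-2}$ (Liu et al. 2018). Both are dealt with in Section 2.2.

### 2.2 An upper bound on the ambient density for clouds of any shape

No deterministic bound follows from eq. (5), because $\mathbf n\cdot\mathsf T\mathbf V$ can vanish or cancel against $\eta$. Either event requires a coincidence, whose probability we now bound. We make two hypotheses.

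**(H1)** The cloud is randomly oriented. Thus $\mathbf n$ is uniformly distributed on the sphere relative to the principal axes of $\mathsf T$.

**(H2)** Given $\mathbf n$, $\mathsf T$ and $\eta$, the component of $\mathbf V$ along any fixed direction has a probability density of at most $1/(2V_*)$.

Neither hypothesis restricts the abundance of clouds or the position of the pulsar within one. Two situations satisfy (H2).

*Disc clouds.* The cloud corotates with the Galactic disc, and the pulsar crosses it with speed $V$ in a random direction. Each component of $\mathbf V$ is then uniform on $[-V,V]$, so $V_*=V$. The Shklovskii and Galactic terms depend on $\mathbf V$ in this case, so we add their magnitudes to the limit on $|\psi|$.

*Halo clouds.* The velocity of the cloud is Gaussian, with one-dimensional dispersion $\sigma$ and any mean. Then $V_*=\sqrt{\pi/2}\,\sigma$, which is 195 km s$^{-1}$ for the standard $\sigma=156$ km s$^{-1}$. The pulsar's own motion is held fixed, so the Shklovskii and Galactic terms belong to $\eta$.

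For $\rho>0$ and $0<\epsilon\le1/4$, define

$$F(\epsilon)=\Pr\left(|\psi|\le\epsilon\,\frac{4\pi G\rho V_*}{c}\right),\qquad Q=\frac{|\mathsf T\mathbf n|}{4\pi G\rho}. \tag{6}$$

Since $\mathsf T$ is symmetric, $\mathbf n\cdot\mathsf T\mathbf V$ equals $|\mathsf T\mathbf n|$ times the component of $\mathbf V$ along $\mathsf T\mathbf n$. For fixed $\mathbf n$, $\mathsf T$ and $\eta$, the event in eq. (6) confines this component to an interval of length $2\epsilon V_*/Q$. The value of $\eta$ only shifts that interval. Hence (H2) gives

$$F(\epsilon)\le\big\langle\min(1,\epsilon/Q)\big\rangle, \tag{7}$$

where the brackets denote the average over $\mathbf n$.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the absolute values of the eigenvalues of $\mathsf T/(4\pi G\rho)$, and put $k=\lambda_2/\lambda_1$. By eq. (2), $\lambda_1+\lambda_2+\lambda_3\ge1$, so $\lambda_1\ge1/(1+2k)$. In the principal axes,

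$$Q\ge\frac{\sqrt{n_1^2+k^2n_2^2}}{1+2k}. \tag{8}$$

We distinguish two cases.

**Case $k\le2\epsilon$.** Here $Q\ge|n_1|/(1+4\epsilon)$, and $|n_1|$ is uniform on $[0,1]$ by (H1). With $\epsilon'=(1+4\epsilon)\epsilon<1$,

$$F(\epsilon)\le\int_0^1\min\left(1,\frac{\epsilon'}{y}\right)dy=\epsilon'\left(1+\ln\frac1{\epsilon'}\right)\le\epsilon\,(1+4\epsilon)\left(1+\ln\frac1\epsilon\right). \tag{9}$$

**Case $k>2\epsilon$.** We use $\min(1,\epsilon/Q)\le\epsilon/Q$. Writing $n_1=\sin\theta\cos\phi$ and $n_2=\sin\theta\sin\phi$, we find

$$\left\langle\frac1{\sqrt{n_1^2+k^2n_2^2}}\right\rangle=\int_0^{\pi/2}\frac{d\phi}{\sqrt{\cos^2\phi+k^2\sin^2\phi}}\equiv K(k). \tag{10}$$

Differentiating, using $\sin^2\phi\le\sin\phi$ and substituting $y=\cos\phi$ gives

$$-kK'(k)\le\int_0^1\frac{k^2\,dy}{\left[k^2+(1-k^2)y^2\right]^{3/2}}=1 . \tag{11}$$

Since $K(1)=\pi/2$, it follows that $K(k)\le\pi/2-\ln k$. Therefore

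$$F(\epsilon)\le\epsilon\,h(k),\qquad h(k)=(1+2k)\left(\frac\pi2-\ln k\right). \tag{12}$$

The second derivative of $h$ is $(1-2k)/k^2$, so $h$ is convex on $(0,1/2]$. On $[1/2,1]$ its first derivative decreases to $h'(1)=\pi-3>0$, so $h$ increases there. The maximum of $h$ on $[2\epsilon,1]$ is thus at an endpoint. At one end $h(1)=3\pi/2$. At the other, $h(2\epsilon)<(1+4\epsilon)[1+\ln(1/\epsilon)]$, because $\pi/2-\ln2<1$.

Combining the two cases gives, for every tidal tensor and every distribution of $\eta$,

$$F(\epsilon)\le\epsilon\,\max\left\{(1+4\epsilon)\left(1+\ln\frac1\epsilon\right),\ \frac{3\pi}2\right\}. \tag{13}$$

The right-hand side is 0.0498 at $\epsilon=1/120$. With probability at least 95%, therefore, $4\pi G\rho V_*\le120\,c|\psi|$, that is,

$$\boxed{\ \rho\le\frac{30\,c\,|\psi|}{\pi GV_*}=1.43\times10^{-19}\ {\rm g\,cm^{-3}}\left(\frac{|\psi|}{10^{-30}\,{\rm s^{-2}}}\right)\left(\frac{300\ {\rm km\,s^{-1}}}{V_*}\right).\ } \tag{14}$$

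The factor 120 becomes 272 at 97.5% confidence and 770 at 99%. If the omitted terms of Section 2.1 are bounded by $\delta\cdot4\pi G\rho V_*/c$, with $\delta<1/120$, it becomes $(1/120-\delta)^{-1}$.

The bound is almost optimal. Take a disc cloud in the form of a plane sheet, with $\eta=0$. Then $c|\psi|/(4\pi G\rho V)$ is the product of two independent variables uniform on $[0,1]$, and $F(\epsilon)=\epsilon[1+\ln(1/\epsilon)]$ exactly. This exceeds 0.05 at $\epsilon=1/114$. No argument valid for all shapes can therefore replace 120 by 114.

### 2.3 The corresponding bounds on the accretion rate

Equation (14) does not involve the microphysics of DM. To convert it into an accretion rate we use the two standard limiting regimes.

*Dissipative gas.* In the Hoyle & Lyttleton (1939) picture, all matter with impact parameter below $2GM/V^2$ is accreted, so that

$$\dot M=\frac{4\pi G^2M^2\rho}{V^3}. \tag{15}$$

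Pressure and incomplete dissipation reduce this rate (see the review by Edgar 2004). We adopt eq. (15) as the ceiling for a medium that is attracted to the star only by gravity. This is standard accretion theory and is not proved here. With eq. (14) it gives

$$\left.\frac{\dot M}{M}\right|_{\rm gas}\le\frac{120\,GMc\,|\psi|}{V_*V^3}. \tag{16}$$

*Collisionless matter.* A particle that is nonrelativistic at infinity can reach a star of radius $R$ only if its specific angular momentum $\ell$ satisfies

$$\ell^2\le2GMR_*,\qquad R_*=\frac{R}{1-2GM/(Rc^2)} \tag{17}$$

(Goldman & Nussinov 1989). The cross section at relative speed $u$ is at most $2\pi GMR_*/u^2$. Even if every such particle is captured, $\dot M\le2\pi GMR_*\rho\,\langle u^{-1}\rangle$.

Suppose that the particle velocities $\mathbf w$ are isotropic in the frame of the cloud, with any distribution of speeds. The angular average of $|\mathbf w-\mathbf V|^{-1}$ is $1/\max(w,V)$, so $\langle u^{-1}\rangle\le1/V$. Hence

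$$\left.\frac{\dot M}{M}\right|_{\rm coll}\le\frac{60\,R_*c\,|\psi|}{V_*V}. \tag{18}$$

We use $R_*=21$ km, which covers $R=10$–14 km for the masses considered. The accretion law adopted by Iorio (2010) is of this type, with $R_*=8GM/c^2\approx17$ km.

These formulas explain the gain over the orbital method. Mass growth shifts the TOAs through a planet by about $xn_b(\dot M/M)t^2$, where $x$ is the pulsar's projected semimajor axis in light-seconds and $n_b$ the mean motion. The gas needed to supply that growth shifts them by about $[V^4t/(GMc)](\dot M/M)t^2$. For PSR B1257+12 over 12 yr, the two coefficients are $1.4\times10^{-9}$ and 55.

### 2.4 Application to PSR B1257+12

We use the timing solution of Konacki & Wolszczan (2003), on which the bound of Iorio (2010) also rests. It spans 12 yr, has a root-mean-square (rms) residual of 3.0 μs, and does not include $\ddot\nu$. We therefore estimate a limit on $|\psi|$ from the residuals.

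Put $y=2t/t_{\rm obs}\in[-1,1]$ and write $y^3=\tfrac25P_3(y)+\tfrac35P_1(y)$ in Legendre polynomials. A quadratic fit leaves only the $P_3$ term, and $P_3$ has rms $1/\sqrt7$. For even sampling, eq. (4) thus leaves

$$\Delta\tau_{\rm rms}=\frac{|\psi|\,t_{\rm obs}^3}{120\sqrt7}. \tag{19}$$

Attributing the whole 3.0 μs to this term gives $|\psi|\le1.8\times10^{-29}$ s$^{-2}$. We enlarge this value in three ways.

1. We double it to allow for uneven sampling and instrumental offsets.
2. We add the fitted cubic term in the dispersion measure, $1.1\times10^{-5}$ pc cm$^{-3}$ yr$^{-3}$, which could hide part of the signal. At 430 MHz it corresponds to $8\times10^{-30}$ s$^{-2}$ if read as a third derivative, and to $4.7\times10^{-29}$ s$^{-2}$ if read as the coefficient of $t^3$. We take the larger value.
3. We add the Shklovskii term, about $10^{-30}$ s$^{-2}$ for $|v_r|\le500$ km s$^{-1}$.

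The sum is below

$$|\psi|_{\max}=10^{-28}\ {\rm s^{-2}}, \tag{20}$$

which we adopt. Like the earlier bound, this estimate comes from published residuals and should be confirmed by refitting the TOAs.

The VLBI distance of 710 pc and proper motion of 96.7 mas yr$^{-1}$ (Yan et al. 2013) give a transverse speed of 325 km s$^{-1}$. The total speed can only be larger. Allowing for the solar motion, we take $V=300$ km s$^{-1}$ relative to the disc. With $M=1.4M_\odot$, eqs. (16) and (18) yield

$$\left.\frac{\dot M}{M}\right|_{\rm gas}\lesssim2.6\times10^{-12}\ {\rm yr^{-1}},\qquad\left.\frac{\dot M}{M}\right|_{\rm coll}\lesssim1.3\times10^{-17}\ {\rm yr^{-1}}. \tag{21}$$

### 2.5 Application to better-timed pulsars

For the following pulsars $\ddot\nu$ has been fitted directly. We use the outer edge of the 95% or $2\sigma$ interval, although eq. (14) requires only the fitted value.

- **PSR J1909−3744** ($\nu=339.3$ Hz). Liu et al. (2019) find $-0.4<\ddot\nu/(10^{-27}\,{\rm s^{-3}})<0.8$. Its mass is $1.49M_\odot$ and its transverse speed is 203 km s$^{-1}$ (Liu et al. 2020), so we take $V=185$ km s$^{-1}$ relative to the disc. The Shklovskii term is only $2\times10^{-32}$ s$^{-2}$.
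- **PSR J1744−1134** ($\nu=245.4$ Hz). Liu et al. (2019) find $0<\ddot\nu/(10^{-27}\,{\rm s^{-3}})<0.5$. This pulsar is solitary, so orbital methods do not apply to it. We assume $M=1.4M_\odot$.
- **PSR J0437−4715** ($\nu=173.7$ Hz, $M=1.42M_\odot$). Reardon et al. (2024) find $\ddot\nu=(-61\pm15)\times10^{-30}$ s$^{-3}$. This value may reflect red noise, which belongs to $\eta$ and does not invalidate the bound. The older interval of Liu et al. (2019) would weaken its limits by a factor of 4.7.

**Table 1.** Upper bounds from eqs. (14), (16) and (18). The 95% confidence applies to each row separately. For halo clouds the density bound does not depend on $V$. The rates are then given at a typical relative speed, and scale as $V^{-3}$ for gas and $V^{-1}$ for collisionless matter.

| Pulsar | Cloud | $\lvert\psi\rvert_{\max}$ (s$^{-2}$) | $V_*$, $V$ (km s$^{-1}$) | $\rho$ (g cm$^{-3}$) | $\dot M/M$, gas (yr$^{-1}$) | $\dot M/M$, collisionless (yr$^{-1}$) |
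|---|---|---|---|---|---|---|
| B1257+12 | disc | $10^{-28}$ | 300, 300 | $1.4\times10^{-17}$ | $2.6\times10^{-12}$ | $1.3\times10^{-17}$ |
| B1257+12 | halo | $10^{-28}$ | 195, 300 | $2.2\times10^{-17}$ | $4.0\times10^{-12}$ | $2.0\times10^{-17}$ |
| J1909−3744 | disc | $2.4\times10^{-30}$ | 185, 185 | $5.6\times10^{-19}$ | $4.6\times10^{-13}$ | $8.4\times10^{-19}$ |
| J1744−1134 | halo | $2.1\times10^{-30}$ | 195, 300 | $4.6\times10^{-19}$ | $8.4\times10^{-14}$ | $4.3\times10^{-19}$ |
| J0437−4715 | halo | $5.3\times10^{-31}$ | 195, 300 | $1.2\times10^{-19}$ | $2.2\times10^{-14}$ | $1.1\times10^{-19}$ |

The rates for the two binaries, J1909−3744 and J0437−4715, treat the pulsar as isolated. Using the total mass in eq. (15) would raise the gas rates by about 30%. A companion can also enhance collisionless capture: for equal masses, Brayeur & Tinyakov (2012) found a factor of up to 4.3, falling to 1.5 at an orbital period of 32 h. The density bounds and the row for PSR J1744−1134 are unaffected.

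For collisionless halo clouds, the choice of $V$ can be removed. The probability that $V<V_1$ is at most $(4\pi/3)V_1^3(2\pi\sigma^2)^{-3/2}$, which is 0.024 for $V_1=70$ km s$^{-1}$. Combining this with the 97.5% version of eq. (14) gives, at 95% confidence overall,

$$\left.\frac{\dot M}{M}\right|_{\rm coll}\le2\times10^{-16}\ {\rm yr^{-1}}\ \ \text{(B1257+12)},\qquad 1.1\times10^{-18}\ {\rm yr^{-1}}\ \ \text{(J0437−4715)}. \tag{22}$$

## 3. Confrontation with earlier limits and theoretical scenarios

### 3.1 Earlier limits

For PSR B1257+12, eq. (21) improves the previous timing bound by a factor of $5\times10^5$ for gas and $10^{11}$ for collisionless matter. Both values also lie below the $10^{-11}$ yr$^{-1}$ suggested by Iorio (2010). The price is that our bounds apply to accretion from the surroundings, whereas his timing bound applies to a mass variation of any origin.

Every collisionless entry of Table 1 lies more than four orders of magnitude below the double pulsar limit, eq. (1). For PSR J0437−4715 the gain exceeds six orders. For gas in halo clouds, the same pulsar improves on eq. (1) by a factor of 13 at 300 km s$^{-1}$, and remains below it for $V\gtrsim130$ km s$^{-1}$. For gas in disc clouds, our best value is slightly weaker than eq. (1).

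The density bound for PSR J0437−4715 is $6.5\times10^4$ GeV cm$^{-3}$. It lies below the whole range found by Pani (2015), and it involves no Coulomb logarithm or model of the particle velocities within the cloud. His method remains the appropriate one for a binary at rest in its medium.

The temperature limit of $4.2\times10^4$ K for PSR J2144−3933 (Guillot et al. 2019) corresponds to a luminosity below about $4\times10^{27}$ erg s$^{-1}$. If accretion deposits $0.2c^2$ per unit mass, this gives $\dot M/M\lesssim2\times10^{-19}$ yr$^{-1}$, comparable to our best value. The thermal limit fails when the energy escapes as dark radiation, while ours does not.

### 3.2 Predictions for mirror matter clouds and density spikes

The mirror cloud density of $10^{-17}$ g cm$^{-3}$ considered by Sandin & Ciarcelluti (2009) is excluded around the three pulsars of Section 2.5, by factors of about 20 to 90. It is close to the threshold for PSR B1257+12.

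The spike density of $1.8\times10^{-13}$ g cm$^{-3}$ discussed by Iorio (2010) exceeds the bound for PSR B1257+12 by four orders of magnitude. Even at his reference speed, $V=V_*=10$ km s$^{-1}$, eq. (18) gives $1.2\times10^{-14}$ yr$^{-1}$. This is far below the $10^{-11}$ yr$^{-1}$ of that scenario.

All our density limits remain at least $10^5$ times the mean local DM density. They constrain dense structures around individual pulsars, and do not test the smooth halo.

### 3.3 Consequences for dark core collapse

Iorio (2010) estimated that a core of particles of mass $m_{\rm dm}$ collapses when $\Delta M/M\approx1.17\,({\rm GeV}/m_{\rm dm})^2$. An upper limit on accretion cannot by itself exclude any particle mass. It instead restricts which masses the survival of the pulsar could exclude.

Suppose, as in that work, that the present rate has been constant for 0.9 Gyr. The weaker of our two rows for PSR B1257+12 then gives $\Delta M/M\lesssim1.8\times10^{-8}$ for collisionless matter and $3.6\times10^{-3}$ for gas. The pulsar's survival cannot then exclude masses below about 8 TeV and 18 GeV, respectively. In particular, the exclusion down to 12 GeV obtained in the spike scenario requires a rate that the timing data do not allow.

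## 4. Summary and conclusions

Poisson's equation ties the trace of the tidal field at a pulsar to the density of the medium from which it accretes. Equation (13) bounds the probability that this field is hidden by the viewing geometry or by other contributions to $\ddot\nu$. It holds for every cloud shape and gives the nearly optimal density bound of eq. (14).

With standard accretion laws, the timing bound for PSR B1257+12 falls from $1.3\times10^{-6}$ yr$^{-1}$ to about $3\times10^{-12}$ yr$^{-1}$ for a dissipative gas and $10^{-17}$ yr$^{-1}$ for collisionless DM. For PSR J0437−4715 in a halo cloud, at a typical speed, the limits are $2\times10^{-14}$ and $1.1\times10^{-19}$ yr$^{-1}$. Both are below the double pulsar limit.

The method does not cover clouds much smaller than 0.1 pc, a reservoir that moves with the pulsar, or past episodes of accretion. It needs no companion, so it applies to any pulsar with a measured limit on $\ddot\nu$. A fit for $\ddot\nu$ in the full data set of PSR B1257+12 would replace the estimate in eq. (20) with a measurement.
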